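\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}

\title{Locality and Bounded Independence:\\
$\AC$-Natural Proofs Cannot Improve H{\aa}stad's Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H{\aa}stad's lower bound of $2^{\Omega(n^{1/(d-1)})}$ for circuits of depth $d$ is $\AC$-natural: it comes with a constant-depth test that tells the truth tables of small circuits from random ones. Loff, Sherif, Talebanfard and Ugazio recently showed that such proofs cannot reach $2^{n^{7/(d-5)}}$. This leaves a gap at every depth and says nothing for $d\le 12$. We study two questions.

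\medskip
\noindent -- \emph{Can an $\AC$-natural proof improve the exponent $1/(d-1)$ at some depth $d$?}

\smallskip
\noindent -- \emph{What would follow if an arbitrary natural proof did so?}

\medskip
We answer the first question in the negative, without assumptions. For every $d\ge3$ and $\eps>0$ we construct a $2^{n^{\Omega(1)}}$-wise independent family of functions on $n$ bits, all of which have depth-$d$ circuits of size $2^{n^{1/(d-1)+\eps}}$. In particular, no $\AC$-natural proof gives a depth-three lower bound of $2^{n^{0.51}}$. For the second question, we show that such a proof would break Goldreich's generator on some lossless expander for every predicate.

The construction follows the \emph{locality barrier} of Chen, Hirahara, Oliveira, Pich, Rajgopal and Santhanam. We reduce the input to short kernels, hand these to oracles of small fan-in, and simulate the oracles by brute force. Our oracles are random, and our kernels have an almost optimal trade-off between their number and their locality.
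\end{abstract}

\tableofcontents

\section{Introduction}

H{\aa}stad \cite{Has} proved in 1986 that parity on $n$ bits requires depth-$d$ circuits of size $2^{\Omega(n^{1/(d-1)})}$. To our knowledge, the exponent $1/(d-1)$ has not been improved for a function in $\mathsf{NP}$ at any depth $d\ge3$. Even the step from $2^{\Omega(\sqrt n)}$ to $2^{\omega(\sqrt n)}$ at depth three is very recent \cite{OAI}.

The natural proofs framework of Razborov and Rudich \cite{RR} is the standard way to explain a standstill of this kind. Applied to a cryptographic pseudorandom function with formulas of size $n^c$, however, it only rules out exponents of about $c/(d-1)$. It therefore misses the actual frontier by a constant factor, and it is silent at small depths. In this paper we move the barrier to the frontier itself, for a class of proofs that includes H{\aa}stad's.

\subsection{The Constant-Depth Frontier}

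A natural property is \emph{$\AC$-natural} if it is decided by constant-depth circuits of size polynomial in the length $2^n$ of the truth table. The depth of this test may be any constant, unrelated to $d$. Razborov and Rudich noticed that proofs by the switching lemma are of this kind. Loff, Sherif, Talebanfard and Ugazio \cite{LSTU} extended the observation to most known techniques for constant-depth circuits, and they proved an unconditional barrier for such proofs.

\bigskip
\noindent\fbox{\parbox{0.97\linewidth}{
\smallskip
\quad\textbf{The frontier at depth $d\ge3$:}
\begin{enumerate}
\item (\emph{Lower bound}) Parity requires size $2^{\Omega(n^{1/(d-1)})}$ \cite{Has}.
\item (\emph{Naturalness}) An $\AC$-natural property certifies this bound \cite{RR,LSTU}.
\item (\emph{Earlier barrier}) No $\AC$-natural property certifies bounds beyond $2^{n^{7/(d-5)}}$ \cite{LSTU}. This is nontrivial for $d\ge13$.
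\item (\emph{New barrier}) For every $\eps>0$, no $\AC$-natural property certifies $2^{n^{1/(d-1)+\eps}}$ (Theorem~\ref{thm:barrier}).
\end{enumerate}}}
\bigskip

\noindent The gap between Items 2 and 3 raises two questions.

\begin{itemize}
\item[\textbf{Q1.}] \emph{The reach of $\AC$-natural proofs.} What is the best exponent that they can prove at depth $d$? Is there any barrier at depth three?
\item[\textbf{Q2.}] \emph{Stronger tests.} Is there an obstacle to improving H{\aa}stad's exponent with a property decided by general circuits of polynomial size?
\end{itemize}

\subsection{Bounded Independence and Natural Proofs}

Write $\AC_d[s]$ for the functions with depth-$d$ circuits of size at most $s$. Our main result says that this class contains highly independent families as soon as $s$ passes H{\aa}stad's bound.

\begin{theorem}[Bounded independence at H{\aa}stad's exponent]\label{thm:main}
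For every $d\ge3$ and $\eps>0$ there is $\gamma>0$ such that, for all large $n$, there is a $2^{n^\gamma}$-wise independent distribution over functions $F\colon\bits^n\to\bits$ that is supported on $\AC_d[2^{n^{1/(d-1)+\eps}}]$.
\end{theorem}

Together with Braverman's theorem \cite{Bra}, this answers Q1.

\begin{theorem}[The exponent of $\AC$-natural proofs]\label{thm:barrier}
Let $d\ge3$. The following results hold.
\begin{itemize}
\item[(a)] \textbf{Barrier.} For every $\eps>0$ there is $\gamma'>0$ such that, for every constant $e$ and all large $n$, the following is true. If a depth-$e$ circuit of size at most $2^{2^{n^{\gamma'}}}$ accepts at least a $2^{-2^{n^{\gamma'}}}$ fraction of the truth tables of length $2^n$, then it accepts the truth table of a function in $\AC_d[2^{n^{1/(d-1)+\eps}}]$. In particular, no $\AC$-natural property is useful against this class.
\item[(b)] \textbf{Tightness.} For some $c>0$ there is an $\AC$-natural property useful against $\AC_d[2^{cn^{1/(d-1)}}]$.
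\end{itemize}
\end{theorem}

Item (b) is known \cite{RR,LSTU}, and we include a short proof for completeness. Item (a) has two further features.

\begin{itemize}
\item[--] It covers depth three, where it rules out $2^{n^{1/2+\eps}}$. This is consistent with the $2^{\omega(\sqrt n)}$ bound of \cite{OAI}.
\item[--] The tests may be much larger than quasipolynomial in the length of the truth table, and the property may be much sparser than the usual definition allows.
\end{itemize}

Theorem~\ref{thm:main} also limits arguments that are not presented as natural proofs. For example, one cannot improve the exponent by showing that every $n^{100}$-wise independent family contains a hard function.

For Q2, recall Goldreich's generator $f_{G,P}$ \cite{Gol}. It applies a predicate $P$ to the bits of the seed indexed by each edge of a hypergraph $G$ (see Section~\ref{ss:expanders}).

\begin{theorem}[General natural proofs]\label{thm:general}
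Let $d\ge3$ and $\eps>0$, and suppose that a $\Ppoly$-natural property is useful against $\AC_d[2^{n^{1/(d-1)+\eps}}]$. Then there is $\gamma>0$ such that every large $n$ admits an integer $D\in[n^{1/(d-1)},n]$ with the following property. For \emph{every} predicate $P\colon\bits^D\to\bits$ there is a $(2^{n^\gamma},0.99D)$-expanding hypergraph $G$ with $M=2^{\Theta(n)}$ edges such that a circuit of size $\mathsf{poly}(M)$ distinguishes the output of $f_{G,P}$ from uniform with advantage $0.99$.
\end{theorem}

So if Goldreich's generator is secure on all such expanders for even one family of predicates, then no natural proof improves H{\aa}stad's exponent. This hypothesis is strong, and we do not claim that it is standard. Expansion alone is known to be insufficient for certain predicates \cite{OST} and for noisy linear equations \cite{BLRS,HS}. We know of no attack that works for every predicate.

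\subsection{The Role of Locality}

Chen, Hirahara, Oliveira, Pich, Rajgopal and Santhanam \cite{CHOPRS} observed that proofs of hardness magnification contain unconditional upper bounds. Such a proof maps the input to short \emph{kernels}, often by encoding and sampling as in \cite{CJW}, and passes the kernels to oracle gates of small fan-in. Many lower bound techniques are insensitive to what these gates compute. Hence they cannot prove hardness of a problem that has such oracle circuits. For $\AC$, the lower bounds of \cite[Section 5.2.1]{CHOPRS} tolerate arbitrary oracles as long as the product of the fan-ins of the layers stays somewhat below the input length.

We use this idea in the opposite regime, where the product of the fan-ins is slightly above $n$. An oracle of fan-in $c$ costs $2^{O(c)}$ gates whatever it computes, so $d-1$ layers of oracles of fan-in $n^{1/(d-1)+\eps}$ fit into depth $d$ at the size we want. In \cite{CHOPRS} the oracles are chosen to solve one sparse problem. We choose them at random, and the barrier then applies to natural proofs for any function.

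The difficulty is in the kernels. A single short linear hash is not enough, since a constant-depth test would find a nonzero period of the resulting function. We need a small list of kernels such that every set of up to $2^{n^\gamma}$ inputs is mapped almost injectively by most of them. Each kernel consists of a \emph{header} $\sigma(x)$, made of short parities and shared by all kernels, and a \emph{view} $x_V$, which is just a subset of the input bits. We obtain views of size $\ell$ with only $(n/\ell)\cdot n^{\eps}$ views and header bits. Since the views and the header must cover all the input bits, this is optimal up to the factor $n^\eps$. There are three steps.

\begin{enumerate}
\item A short syndrome forces inputs with the same header to be far apart. Small random samples of the coordinates then tell any \emph{two} of them apart. Goldreich's non-rigid codes (see \cite{Dvi}) and the depth-two codes of \cite{GHKPV} use the same division into light and heavy differences.
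\item To pass from pairs to large sets, we group the samples according to a Nisan--Wigderson design \cite{NW}. This is the lossless condenser of Ta-Shma, Umans and Zuckerman \cite{TUZ}, which outputs the advice of Trevisan's reconstruction procedure \cite{Tre}. We run it on the samples, with a design whose sets fill almost the whole universe. In this regime it shrinks the view by a factor $\tau$ using only about $\tau^{1+\eps}$ views. We give a direct entropy proof.
\item We iterate with $\tau$ a tiny power of $n$. Headers deep in the recursion are numerous, but they involve few variables, so their total cost stays small.
\end{enumerate}

Finally, we take the XOR of random tables indexed by the kernels. That this turns expansion into independence is due to Siegel \cite{Sie}. Appendix~\ref{app} compares our construction with earlier ones.

\subsection{Concluding Remarks and Open Problems}

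Our results determine the exponent, but not the lower-order factors. Can $n^\eps$ in Theorem~\ref{thm:main} be replaced by $\mathsf{polylog}(n)$ when the independence is polynomial?

The family in Theorem~\ref{thm:main} is a linear space, so a parity gate distinguishes it from random. Does Theorem~\ref{thm:barrier} extend to $\AC[\oplus]$-natural proofs? The correlation bounds of \cite{CHLLTV} may help here.

An unconditional barrier for all $\Ppoly$-natural proofs would imply $\mathsf{NP}\not\subseteq\Ppoly$. It remains open whether such a barrier at H{\aa}stad's exponent follows from a standard cryptographic assumption.

\section{Preliminaries}

\subsection{Notation}

Logarithms and entropies are in base $2$, except for $\ln$. For $x\in\bits^N$ and $V\subseteq[N]$, we write $x_V$ for the restriction of $x$ to $V$. For $A\subseteq\bits^N$ we put $A_V=\{x_V:x\in A\}$. Circuits have AND and OR gates of unbounded fan-in, with literals as inputs, and their size is the number of gates. A $\Sigma_d$ circuit has depth at most $d$ and an OR gate on top, and a $\Pi_d$ circuit has an AND gate on top. We identify a function with its truth table. A random function is \emph{$k$-wise independent} if its values on any set of at most $k$ inputs are uniform and independent.

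\subsection{Natural Properties}

\begin{definition}[\cite{RR}]
Let $\Gamma$ be a circuit class. A sequence $(\cR_n)$ of sets of $n$-bit Boolean functions is a \emph{$\Gamma$-natural property useful against} a class $\mathcal C$ if, for all large $n$:
\begin{itemize}
\item[$\bullet$] membership in $\cR_n$ is decided from the truth table by a $\Gamma$-circuit of size $2^{O(n)}$;
\item[$\bullet$] $\cR_n$ contains at least a $2^{-O(n)}$ fraction of all $n$-bit functions;
\item[$\bullet$] $\cR_n$ contains no function from $\mathcal C$.
\end{itemize}
\end{definition}

\subsection{Expanders and Goldreich's Generator}\label{ss:expanders}

A \emph{hypergraph} $G$ of arity $D$ is a list of edges, each an ordered tuple of $D$ distinct vertices. It is \emph{$(k,\kappa)$-expanding} if every set $A$ of at most $k$ edges covers at least $\kappa|A|$ vertices. Given $P\colon\bits^D\to\bits$, the map $f_{G,P}$ takes a seed $y$ with one bit per vertex. For each edge $(v_1,\dots,v_D)$ it outputs the bit $P(y_{v_1},\dots,y_{v_D})$.

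\subsection{Local Oracle Computations}

We use a variant of the local circuits of \cite{CHOPRS} in which an oracle may choose its next input after seeing the earlier ones.

\begin{definition}[Order and cost]
Fix an integer $c\ge1$. The functions of \emph{order $0$ and cost $c$} are the input variables. For $j\ge1$, a function has \emph{order $j$ and cost $c$} if it is computed by a decision tree of depth at most $c$ whose nodes query functions of order $j-1$ and cost $c$.
\end{definition}

The decision trees are arbitrary. The next lemma is the usual brute-force simulation.

\begin{lemma}[Removing the oracles]\label{lem:simulate}
A function of order $j\ge1$ and cost $c$ has both a $\Sigma_{j+1}$ circuit and a $\Pi_{j+1}$ circuit of size at most $2^{3cj}$.
\end{lemma}

\begin{proof}
We use induction on $j$. The function is an OR, over at most $2^c$ accepting paths, of an AND of at most $c$ queried functions or their negations. If $j=1$ these are literals. Otherwise each has a $\Pi_j$ circuit of size at most $2^{3c(j-1)}$, whose top gate we merge with the AND. In both cases we get a $\Sigma_{j+1}$ circuit of size at most
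\[
1+2^c\bigl(1+c\,2^{3c(j-1)}\bigr)\le 2^c(c+2)\,2^{3c(j-1)}\le 2^{3cj}.
\]
The negation of the function has the same order and cost, which gives the $\Pi_{j+1}$ circuit.
\end{proof}

\subsection{Technical Results}

We use three published results. The last two are needed only for Theorem~\ref{thm:barrier}(b).

\begin{theorem}[Braverman \cite{Bra}]\label{thm:braverman}
For every $e$ there is $C_e$ such that the following holds for all $S\ge2$ and $0<\delta\le1/2$. If $k\ge(\log(S/\delta))^{C_e}$, then the acceptance probabilities of a depth-$e$ circuit of size $S$ under the uniform distribution and under any $k$-wise independent distribution differ by at most $\delta$.
\end{theorem}

\begin{theorem}[Boppana \cite{Bop}]\label{thm:boppana}
For every $d\ge2$ there is $C$ such that every $f\in\AC_d[S]$ with $S\ge2$ satisfies $\sum_{i}\Pr_x[f(x)\ne f(x\oplus e_i)]\le(C\log S)^{d-1}$.
\end{theorem}

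\begin{theorem}[Ajtai \cite{Ajt}]\label{thm:ajtai}
There are constant-depth circuits of size $\mathsf{poly}(M)$ that accept all $M$-bit strings of weight at least $0.4M$ and reject all those of weight at most $0.2M$.
\end{theorem}

\section{Local Kernels}

\subsection{The Kernelization Theorem}

\begin{definition}[Local condenser]
A \emph{condenser on $N$ bits with locality $\ell$} consists of
\begin{itemize}
\item[$\bullet$] a \emph{header} $\sigma\colon\bits^N\to\bits^K$, each bit of which is a parity of at most $\ell$ input bits, and
\item[$\bullet$] a list of \emph{views} $V_1,\dots,V_D\subseteq[N]$, each of size $\ell$.
\end{itemize}
It is \emph{$k$-lossless} if every $A\subseteq\bits^N$ with $|A|\le k$ satisfies
\begin{equation}\label{eq:lossless}
\frac1D\sum_{i=1}^D\bigl|\{(\sigma(x),x_{V_i}):x\in A\}\bigr|\ \ge\ 0.99\,|A|.
\end{equation}
\end{definition}

\begin{theorem}[Local kernels]\label{thm:kernel}
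For every $\eps\in(0,1)$ there is $\gamma>0$ such that the following holds for all large $n$ and all integers $\ell,N$ with $n^\eps\le\ell<N\le n$. There is a $2^{n^\gamma}$-lossless condenser on $N$ bits with locality $\ell$ in which $D$ is a power of two and
\[
K,\,D\ \le\ (N/\ell)\cdot n^{\eps}.
\]
\end{theorem}

We obtain the theorem by iterating the following lemma. Its point is that the number of views, $t^{h+1}$, is almost the same as the factor $t^{h-3}$ by which they shrink.

\begin{lemma}[One step]\label{lem:step}
Let $h\ge4$ be an integer, let $t\ge2$ be a power of two, and put $R=t^{6h^2}$. Suppose that $N\ge R$ and $t\ge7\ln N$. Then there are an $\mathbb F_2$-linear map $\sigma$ on $\bits^N$ with at most $R\lceil\log N\rceil$ output bits, and a list $\mathcal V$ of $t^{h+1}$ subsets of $[N]$, each of size $\lfloor N/t^{h-3}\rfloor$, with the following property. For every nonempty $A\subseteq\bits^N$ on which $\sigma$ is constant,
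\[
\E_{V\in\mathcal V}|A_V|\ \ge\ \Bigl(1-\frac{2\log|A|}{t}\Bigr)|A|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Set
\[
h=3+\lceil12/\eps\rceil,\qquad \beta=\frac{\eps}{20h^2},\qquad \gamma=\beta/2,
\]
and let $t$ be the power of two in $[n^\beta,2n^\beta)$. For large $n$ we have $t\ge7\ln n$ and $R=t^{6h^2}\le n^{\eps/3}$. Let $N_0=N$ and $N_{i+1}=\lfloor N_i/t^{h-3}\rfloor$, and let $J\ge1$ be the least index with $N_J\le\ell$. Then $J\le\log n+1$. For $i<J$ we have $N_i>\ell\ge R$, so Lemma~\ref{lem:step} applies to length $N_i$.

\medskip\noindent\textbf{The construction.}
We build a tree of depth $J$ in which each node $v$ at depth $i$ carries a set $W_v\subseteq[N]$ of size $N_i$. The root carries $[N]$. At a node $v$ of depth $i<J$, apply Lemma~\ref{lem:step} to the coordinates in $W_v$. This gives a linear map $\sigma_v$ of $x_{W_v}$, and $t^{h+1}$ subsets of $W_v$, which are carried by the children of $v$.

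The views are the sets at the leaves, enlarged arbitrarily to size $\ell$. To form the header, cut each output bit of each $\sigma_v$ into at most $\lceil|W_v|/\ell\rceil$ parities of at most $\ell$ variables, and list all of these parities. Thus $\sigma(x)$ determines every $\sigma_v(x_{W_v})$.

\medskip\noindent\textbf{Counting.}
For $i<J$ we have $t^{(h-3)i}\le N/N_i\le n$. Since $4/(h-3)\le\eps/3$, the number of nodes at depth $i$ is
\begin{equation}\label{eq:nodes}
t^{(h+1)i}=t^{(h-3)i}\cdot t^{4i}\le\frac{N}{N_i}\cdot n^{\eps/3}.
\end{equation}
The number of leaves $D=t^{(h+1)J}$ is a power of two. By \eqref{eq:nodes} with $i=J-1$,
\[
D\le t^{h+1}\cdot(N/\ell)\,n^{\eps/3}\le(N/\ell)\,n^{\eps}.
\]
Using \eqref{eq:nodes} again, and $\lceil N_i/\ell\rceil\le2N_i/\ell$, we get for large $n$
\[
K\le\sum_{i<J}\frac{N}{N_i}\,n^{\eps/3}\cdot R\lceil\log n\rceil\cdot\frac{2N_i}{\ell}
\le 2J\lceil\log n\rceil\,\frac N\ell\,n^{2\eps/3}\le\frac N\ell\,n^\eps.
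\]

\medskip\noindent\textbf{Losslessness.}
Both sides of \eqref{eq:lossless} are additive over the partition of $A$ by the value of $\sigma$. So assume that $A$ is nonempty, that $|A|\le2^{n^\gamma}$, and that $\sigma$ is constant on $A$. For each internal node $v$, the set $A_{W_v}$ has size at most $2^{n^\gamma}$, and $\sigma_v$ is constant on it. By Lemma~\ref{lem:step}, the average of $|A_{W_u}|$ over the children $u$ of $v$ is at least $(1-2n^\gamma/t)\,|A_{W_v}|$. Hence the average over the leaves is at least
\[
(1-2n^{\gamma}/t)^J\,|A|\ge\bigl(1-2(\log n+1)\,n^{-\beta/2}\bigr)|A|\ge0.99\,|A|.
\]
Enlarging a view cannot decrease the size of a projection, so \eqref{eq:lossless} follows.
\end{proof}

It remains to prove Lemma~\ref{lem:step}. We first separate pairs of inputs and then pass to sets.

\subsection{Separating Pairs}

\begin{lemma}\label{lem:pairs}
Let $4\le Q\le N$. There are a linear map $\sigma$ on $\bits^N$ with $Q\lceil\log N\rceil$ output bits, and sets $B_1,\dots,B_Q\subseteq[N]$ of size at most $7N\ln N/Q$, with the following property. If $x\ne x'$ and $\sigma(x)=\sigma(x')$, then $x_{B_a}\ne x'_{B_a}$ for at least half of the indices $a$.
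\end{lemma}

\begin{proof}
There are fewer than $N^Q$ nonzero vectors of weight less than $Q$. A uniformly random linear map with $Q\lceil\log N\rceil$ outputs sends each of them to zero with probability at most $N^{-Q}$. So some $\sigma$ sends none of them to zero, and then distinct inputs with the same value of $\sigma$ differ in at least $Q$ coordinates.

Let each $B_a$ consist of $b=\lceil6N\ln N/Q\rceil\le7N\ln N/Q$ independent uniform samples from $[N]$. A given $B_a$ misses a given set of $Q$ coordinates with probability $(1-Q/N)^b\le N^{-6}$. The probability that some set of $Q$ coordinates is missed by at least half of the $B_a$ is therefore at most $N^Q\cdot2^Q\cdot N^{-3Q}<1$. Fix a choice for which this does not happen.
\end{proof}

\subsection{From Pairs to Sets}

We need a design whose sets fill almost all of the universe. It is easier to describe their complements.

\begin{lemma}\label{lem:design}
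Let $h,s\ge1$ be integers and $g=hs$. A universe $U$ of size $6hg$ has $2^s$ subsets of size $g$, any two of which share at most $s$ elements.
\end{lemma}

\begin{proof}
Take $U=[g]\times[6h]$, and identify a word in $[6h]^g$ with its graph. The fraction of words that agree with a given word in at least $s$ positions is at most
\[
\binom gs(6h)^{-s}\le(eh)^s(6h)^{-s}<2^{-s},
\]
where $e$ is Euler's number. So we can choose $2^s$ words greedily.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $t=2^s$ and $g=hs$, and take $U$ and $G_1,\dots,G_t\subseteq U$ from Lemma~\ref{lem:design}. Put $\lambda=|U|-g=(6h-1)hs$ and $Q=2^\lambda$, so that $4\le Q\le R\le N$. Take $\sigma$ and the sets $B_a$ from Lemma~\ref{lem:pairs}, indexed by $a\in\bits^\lambda$. For $z\in\bits^U$ and $i\in[t]$, let $a_i(z)\in\bits^\lambda$ list the bits of $z$ outside $G_i$, in a fixed order.

\medskip\noindent\textbf{The views.}
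For $i\in[t]$ and $w\in\bits^{G_i}$, define
\[
I(i,w)=\{a_j(z):\ j<i,\ z\in\bits^U,\ z_{G_i}=w\},\qquad V(i,w)=\bigcup_{a\in I(i,w)}B_a .
\]
There are $t\cdot2^g=t^{h+1}$ pairs $(i,w)$. Fix $j<i$. The condition $z_{G_i}=w$ fixes those bits of $a_j(z)$ that lie in $G_i\setminus G_j$, and there are at least $g-s$ of them. So $a_j(z)$ takes at most $2^{\lambda-g+s}=Q\,t^{1-h}$ values. It follows that
\[
|V(i,w)|\le t\cdot Q\,t^{1-h}\cdot\frac{7N\ln N}{Q}\le\frac{N}{t^{h-3}}.
\]
Enlarge each $V(i,w)$ to size exactly $\lfloor N/t^{h-3}\rfloor$, and let $\mathcal V$ be the resulting list.

\medskip\noindent\textbf{A typical view nearly determines a random sample.}
Let $A$ be nonempty, with $\sigma$ constant on $A$. Let $X$ be uniform on $A$, and let $Z$ be uniform on $\bits^U$ and independent of $X$. Put $Y_i=X_{B_{a_i(Z)}}$. Given $Z$, all the $Y_i$ are functions of $X$. By the chain rule,
\begin{equation}\label{eq:chain}
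\sum_{i=1}^tH(Y_i\mid Y_1,\dots,Y_{i-1},Z)=H(Y_1,\dots,Y_t\mid Z)\le\log|A|.
\end{equation}
Fix $i$ and $z$, and put $w=z_{G_i}$ and $a=a_i(z)$. Conditioned on $Z=z$, the variables $Y_1,\dots,Y_{i-1}$ are functions of $X_{V(i,w)}$, by the definition of $V(i,w)$. Therefore
\[
H(Y_i\mid Y_1,\dots,Y_{i-1},Z=z)\ \ge\ H\bigl(X_{B_a}\mid X_{V(i,w)}\bigr).
\]
When $z$ is uniform, $w$ and $a$ are uniform and \emph{independent}, because they consist of disjoint bits of $z$. Averaging over $z$ and $i$, and using \eqref{eq:chain}, we obtain
\begin{equation}\label{eq:entropy}
\E_{V\in\mathcal V}\ \E_{a\in\bits^\lambda}H(X_{B_a}\mid X_V)\ \le\ \frac{\log|A|}{t}.
\end{equation}

\medskip\noindent\textbf{A typical view nearly determines the input.}
Fix $V$. Given $X$, let $X'$ be uniform among the elements $x'\in A$ with $x'_V=X_V$. Then $X$ and $X'$ are independent and identically distributed given $X_V$. Every probability vector $(p_u)$ satisfies
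\[
\sum_up_u(1-p_u)\le\sum_up_u\log(1/p_u).
\]
The left side is the probability that two independent samples differ. Applying this to the law of $X_{B_a}$ given each value of $X_V$, we get
\[
\Pr[X_{B_a}\ne X'_{B_a}]\le H(X_{B_a}\mid X_V)\qquad\text{for every }a.
\]
Since $\sigma(X)=\sigma(X')$, Lemma~\ref{lem:pairs} gives
\[
\tfrac12\Pr[X\ne X']\ \le\ \E_a\Pr[X_{B_a}\ne X'_{B_a}]\ \le\ \E_aH(X_{B_a}\mid X_V).
\]
Finally, each fibre $C$ of the projection $A\to A_V$ contributes $\frac{|C|}{|A|}\cdot\frac1{|C|}$ to $\Pr[X=X']$. Hence $\Pr[X=X']=|A_V|/|A|$. Averaging over $V$ and applying \eqref{eq:entropy} gives
\[
1-\frac{\E_V|A_V|}{|A|}\le\frac{2\log|A|}{t},
\]
as required.
\end{proof}

\section{Bounded Independence in Constant Depth}\label{s:construction}

\subsection{Oracle Computations from Kernels}

Fix $d\ge3$ and $\eps>0$, and put
\[
m=d-1,\qquad \eps_0=\tfrac12\min\{\eps,1/m\},\qquad \ell_j=\lceil n^{j/m}\rceil\quad(1\le j\le m).
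\]
Thus $\ell_m=n$. Let $\gamma$ be given by Theorem~\ref{thm:kernel} for $\eps_0$, and put $k=2^{n^\gamma}$. Let $D$ be the power of two with
\[
2n^{1/m+\eps_0}\le D<4n^{1/m+\eps_0}.
\]
Throughout, $n$ is large. In particular $D\le n$, because $1/m+\eps_0\le3/4$.

For $2\le j\le m$, Theorem~\ref{thm:kernel} gives a $k$-lossless condenser on $\ell_j$ bits with locality $\ell_{j-1}$. Since $\ell_j/\ell_{j-1}\le2n^{1/m}$, its header $\sigma^j$ has $K_j\le D$ bits, and its number of views is a power of two that is at most $D$. Repeating all the views equally often preserves \eqref{eq:lossless}. So we may assume that there are exactly $D$ views $V^j_1,\dots,V^j_D$.

\begin{definition}
Let $P\colon\bits^D\to\bits$ be a predicate. The distribution $\cF^P_1$ is uniform over all functions on $\ell_1$ bits. For $2\le j\le m$, a sample $F\sim\cF^P_j$ is the function on $\ell_j$ bits given by
\[
F(x)=P\Bigl(f_{1,\sigma^j(x)}\bigl(x_{V^j_1}\bigr),\ \dots,\ f_{D,\sigma^j(x)}\bigl(x_{V^j_D}\bigr)\Bigr),
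\]
where the functions $f_{i,w}$, for $i\in[D]$ and $w\in\bits^{K_j}$, are independent samples from $\cF^P_{j-1}$.
\end{definition}

Let $G_j$ be the hypergraph on the vertex set $[D]\times\bits^{K_j}\times\bits^{\ell_{j-1}}$ that has, for each $x\in\bits^{\ell_j}$, the edge
\[
\Bigl(\bigl(i,\ \sigma^j(x),\ x_{V^j_i}\bigr)\Bigr)_{i\in[D]}.
\]
Inequality \eqref{eq:lossless} says exactly that $G_j$ is $(k,0.99D)$-expanding. The truth table of $F$ is the output of $f_{G_j,P}$ on the seed that gives the vertex $(i,w,u)$ the value $f_{i,w}(u)$.

\begin{lemma}[Size]\label{lem:size}
For every $P$, the distribution $\cF^P_m$ is supported on $\AC_d[2^{n^{1/(d-1)+\eps}}]$.
\end{lemma}

\begin{lemma}[Independence]\label{lem:indep}
If $P$ is the parity of its $D$ inputs, then $\cF^P_j$ is $k$-wise independent for every $j\in[m]$.
\end{lemma}

Theorem~\ref{thm:main} follows from these two lemmas by taking $P$ to be parity and $j=m$.

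\subsection{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
All costs in this proof are $c=2D$. We show by induction on $j$ that
\begin{itemize}
\item[(i)] every parity of at most $\ell_j$ variables has order $j$, and
\item[(ii)] every function in the support of $\cF^P_j$ has order $j$.
\end{itemize}
For $j=1$ the decision tree reads all the relevant variables, of which there are at most $\ell_1\le c$.

Let $j\ge2$. For (i), split the variables into at most $\lceil\ell_j/\ell_{j-1}\rceil\le c$ groups of size at most $\ell_{j-1}$, and query the parity of each group. For (ii), first query the $K_j\le D$ bits of the header. Each is a parity of at most $\ell_{j-1}$ variables, so it has order $j-1$ by (i). On the branch where the header equals $w$, query the $D$ functions $x\mapsto f_{i,w}(x_{V^j_i})$, which have order $j-1$ by (ii). Then output the value of $P$ on the answers. This tree has depth at most $2D$.

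By Lemma~\ref{lem:simulate}, every function in the support of $\cF^P_m$ has a circuit of depth $m+1=d$ and size at most $2^{6mD}$. Since $\eps_0<\eps$, this is at most $2^{n^{1/m+\eps}}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:indep}]
The case $j=1$ is clear. Let $j\ge2$, and let $A\subseteq\bits^{\ell_j}$ satisfy $1\le|A|\le k$. The values of $F$ on $A$ involve at most $k$ entries of each table $f_{i,w}$. The tables are independent of each other, and each is $k$-wise independent by induction. So the seed bits at the vertices covered by the edges in $A$ are uniform and independent.

These edges cover at least $0.99D|A|>D|A|/2$ vertices, so some vertex lies in exactly one of them. Its seed bit occurs exactly once in the sum $\bigoplus_{x\in A}F(x)$, which is therefore unbiased. This holds for every nonempty $A$ of size at most $k$. A distribution on bits is uniform if all its nonempty parities are unbiased, so $F$ is $k$-wise independent.
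\end{proof}

\section{The Natural Proofs Barrier}

\subsection{Above H{\aa}stad's Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(a)]
Take $\gamma$ from Theorem~\ref{thm:main}, and put $\gamma'=\gamma/2$ and $S=2^{2^{n^{\gamma'}}}$. Let $T$ be a depth-$e$ circuit of size at most $S$ that accepts at least a $1/S$ fraction of all truth tables. Put $\delta=1/(2S)$. For large $n$,
\[
(\log(S/\delta))^{C_e}\le\bigl(3\cdot2^{n^{\gamma/2}}\bigr)^{C_e}\le2^{n^\gamma}.
\]
By Theorem~\ref{thm:braverman}, $T$ accepts a sample from the distribution of Theorem~\ref{thm:main} with probability at least $1/S-\delta>0$. Every such sample lies in $\AC_d[2^{n^{1/(d-1)+\eps}}]$.
\end{proof}

\subsection{Below H{\aa}stad's Exponent}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(b)]
Given the truth table of $f$, compute the bit $f(x)\oplus f(x')$ for each of the $M=n2^{n-1}$ edges $\{x,x'\}$ of the Boolean cube. Apply the circuit of Theorem~\ref{thm:ajtai} to these bits. This is a constant-depth test of size $2^{O(n)}$.

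For a random $f$ the $M$ bits are uniform and pairwise independent. By Chebyshev's inequality, the test accepts with probability $1-o(1)$. If $f\in\AC_d[2^{cn^{1/(d-1)}}]$, then by Theorem~\ref{thm:boppana} at most a $(Cc)^{d-1}$ fraction of the bits are ones. For small $c$ this is at most $0.2$, and the test rejects.
\end{proof}

\subsection{Tests of Unrestricted Depth}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use the parameters of Section~\ref{s:construction}, and fix any predicate $P$. The constants hidden below do not depend on $P$. By Lemma~\ref{lem:size}, the natural property rejects the whole support of $\cF^P_m$. So a circuit of size $2^{O(n)}$ distinguishes $\cF^P_m$ from uniform with advantage $2^{-O(n)}$.

Suppose that a circuit $T$ distinguishes $\cF^P_j$ from uniform with advantage $\delta$, where $j\ge2$. By the triangle inequality, one of the following holds.
\begin{enumerate}
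\item $T$ distinguishes the output of $f_{G_j,P}$ on a uniform seed from a uniform string, with advantage at least $\delta/2$.
\item $T\circ f_{G_j,P}$ distinguishes a list of $D2^{K_j}$ independent samples of $\cF^P_{j-1}$ from a uniform seed, with advantage at least $\delta/2$.
\end{enumerate}
Since $D\le n$, the map $f_{G_j,P}$ has circuits of size $2^{O(n)}$. In the second case, a hybrid argument therefore gives a circuit of size $|T|+2^{O(n)}$ that distinguishes $\cF^P_{j-1}$ from uniform with advantage at least $\delta/(2D2^{K_j})\ge\delta\cdot2^{-O(n)}$.

The distribution $\cF^P_1$ is uniform and $m$ is a constant. So for some $j\ge2$ the first case holds, for a circuit $T$ of size $2^{O(n)}$ with advantage $\delta'\ge2^{-O(n)}$.

Let $G$ be the disjoint union of $L=\lceil2^n/\delta'^2\rceil$ copies of $G_j$. It is $(2^{n^\gamma},0.99D)$-expanding and has $M=2^{\Theta(n)}$ edges. On a uniform seed, the output of $f_{G,P}$ consists of $L$ independent outputs of $f_{G_j,P}$. Run $T$ on each of them, and compare the fraction of acceptances with the midpoint of the two acceptance probabilities of $T$. By Hoeffding's inequality, this test errs with probability at most $\exp(-L\delta'^2/2)=o(1)$ under either distribution. Its size is $2^{O(n)}=\mathsf{poly}(M)$.
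\end{proof}

\appendix

\section{Review of Related Barriers and Constructions}\label{app}

\noindent\textbf{Razborov--Rudich \cite{RR}.} Using Nisan's generator, they show unconditionally that no $\AC$-natural property is useful against $\AC[\oplus]$. Their easy functions use parity gates, whereas ours must fit in depth exactly $d$ without them.

\medskip
\noindent\textbf{Loff--Sherif--Talebanfard--Ugazio \cite{LSTU}.} This is the closest earlier work. They compute each output bit of the Trevisan--Xue generator \cite{TX} by a small constant-depth circuit, and they obtain the exponent $7/(d-5)$. Theorem~\ref{thm:barrier} lowers it to $1/(d-1)+\eps$ with a different generator.

\medskip
\noindent\textbf{Fan--Li--Yang \cite{FLY}.} They obtain very efficient pseudorandom functions by hashing the input to a short string, and they deduce a conditional barrier for tests that make few queries. The tests considered here read the whole truth table.

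\medskip
\noindent\textbf{Siegel \cite{Sie} and Christiani--Pagh--Thorup \cite{CPT}.} They build highly independent functions from table lookups along expanders, with recursion. Their measure is running time, and a table address may depend on the whole input. The same is true of the near-optimal condensers of \cite{GUV}. For circuits of depth $d$, the essential requirement is that each address depend on few input bits once a short shared header is known. Theorem~\ref{thm:kernel} provides this.

\medskip
\noindent\textbf{Applebaum--Raykov \cite{AR} and Oliveira--Santhanam--Tell \cite{OST}.} The former build pseudorandom functions from Goldreich's function on expanders. The latter observe that expanders with a simple neighbor function put its security in tension with natural proofs. Theorem~\ref{thm:general} follows this pattern, with expanders simple enough to place the tension at H{\aa}stad's exponent.

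\end{document}
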